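\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\operatorname{Prob}(M)}
\newcommand{\Dens}{\operatorname{Dens}_+(M)}
\newcommand{\Diff}{\operatorname{Diff}(M)}
\newcommand{\na}{\nabla^{(\alpha)}}
\newcommand{\nb}{\nabla^{(\beta)}}
\newcommand{\nabar}{\overline{\nabla}^{(\alpha)}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Met}{\mathcal A}

\title[Metrizability of the Amari--\v{C}encov $\alpha$-connections]{Metrizability of the Amari--\v{C}encov $\alpha$-connections: invariant connections, Lagrangians and exponential families}
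\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Le Brigant and Maor proved that the $\alpha$-connection is a Levi-Civita connection for every $\alpha$ on the space of densities $\Dens$, and exactly for $\alpha\in\{-1,0,1\}$ on the space of probability densities $\Prob$ and on non-flat two-dimensional exponential families. We strengthen all three results. On $\Dens$, for $\dim M\ge2$, we list all Riemannian metrics whose Levi-Civita connection is $\Diff$-invariant. On $\Prob$ we show that for $\alpha\notin\{-1,0,1\}$ the geodesic equation has no non-degenerate Lagrangian, not even a local or time-dependent one; in particular it comes from no Finsler metric. Finally, we solve the metrizability problem for exponential families of every dimension, which those authors left open. For a non-flat family the metric values of $\alpha$ form the set $\{-1,0,1\}\cup(-\alpha_*,\alpha_*)$, with an explicit $\alpha_*\in[0,1]$. We have $\alpha_*=0$ whenever the sufficient statistic is bounded, whereas every $\alpha_*\in[\frac13,1]$ occurs in every dimension $d\ge3$.
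\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A space of probability distributions carries a natural Riemannian metric, the Fisher--Rao metric $G$, and a natural line of torsion-free connections, the Amari--\v{C}encov $\alpha$-connections \cite{cencov,amari}. On the spaces $\Dens$ and $\Prob$ of positive densities and probability densities of a closed manifold $M$, all of them are invariant under the diffeomorphism group $\Diff$. They also appear in hydrodynamics: on $\operatorname{Prob}(S^1)$ the geodesic equations of the $\alpha$-connections are the periodic generalized Proudman--Johnson equations \cite{lenells}.

Only the $0$-connection preserves $G$, so one may ask whether the other $\alpha$-geodesics obey some other variational principle. Bauer, Le Brigant, Lu and Maor \cite{BLLM} showed that on $\Dens$, for $|\alpha|<1$, they are the geodesics of a Finsler metric, the $L^p$-Fisher--Rao metric, and that this particular metric no longer works on $\Prob$. Bauer, Le Brigant and Maor \cite{BLM} then studied the Riemannian question. On $\Dens$ they found, for each $\alpha$, a metric $G^\alpha$ whose Levi-Civita connection is the $\alpha$-connection, although $G^\alpha$ is not invariant for $\alpha\neq0$ \cite[Theorem~3.3]{BLM}. On $\Prob$ they proved that a compatible metric exists if and only if $\alpha\in\{-1,0,1\}$ \cite[Theorem~4.2]{BLM}, and they obtained the same three values for non-flat exponential families of dimension two \cite[Proposition~4.19]{BLM}.

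They asked which other invariant equations come from non-invariant metrics, and whether their result on exponential families holds in every dimension. We answer the first question for spaces of densities, and the second in full. We also extend their theorem on $\Prob$ from Riemannian metrics to arbitrary Lagrangians.

\subsection{Main results and future directions}

\begin{enumerate}
\item For $\dim M\ge2$ we determine all Riemannian metrics on $\Dens$ with an invariant Levi-Civita connection (Theorem~\ref{thm:dens}). Such a metric is either itself invariant, or it is the pullback of a constant inner product by a map of one of six explicit types. The metrics $G^\alpha$ belong to the first two types. In particular, a non-invariant metric with an invariant connection is always flat. We do not treat $M=S^1$, where there are many more invariant connections.

\item For $\alpha\notin\{-1,0,1\}$, every smooth Lagrangian for the $\alpha$-geodesics on $\Prob$ is degenerate at every point (Theorem~\ref{thm:prob}). The Lagrangian may be local and time-dependent, and no homogeneity, convexity or invariance is assumed. The non-metricity statement of \cite[Theorem~4.2]{BLM} is the case of a positive definite quadratic Lagrangian. Our result also excludes all Finsler and pseudo-Riemannian metrics. It includes $M=S^1$, and thus the periodic generalized Proudman--Johnson equations, viewed as second order equations on $\operatorname{Prob}(S^1)$.

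\item For exponential families of any dimension we give a necessary and sufficient condition for the $\alpha$-connection to be metric (Theorem~\ref{thm:exp}). If $G$ is not flat, the metric values of $\alpha$ form the set
\[
\{-1,0,1\}\cup(-\alpha_*,\alpha_*),\qquad 0\le\alpha_*\le1.
\]
The number $\alpha_*$ vanishes unless the third derivative of the log-partition function has a specific normal form, and in that case it is computed from the curvature of $G$.

\item The result of \cite{BLM} on exponential families holds in every dimension if the sufficient statistic is bounded (Corollary~\ref{cor:three}). This covers all finite-dimensional exponential families in $\Prob$ or on a finite set. Without such a hypothesis it fails in every dimension $d\ge3$, where all values $\alpha_*\in[\frac13,1]$ occur (Examples~\ref{ex:gauss} and~\ref{ex:wishart}). We do not know whether values in $(0,\frac13)$ occur.
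\end{enumerate}
Figure~\ref{fig:summary} collects the results on the $\alpha$-connections.

\begin{figure}[ht]
\def\arraystretch{1.25}
\begin{tabular}{|l|l|c|}
\hline
Space & Structure sought & Values of $\alpha$\\
\hline
$\Prob$ & non-degenerate Lagrangian & $\{-1,0,1\}$\\
\hline
flat exponential family & Riemannian metric & $\R$\\
\hline
non-flat, bounded statistic & metric of any signature & $\{-1,0,1\}$\\
\hline
non-flat, arbitrary statistic & Riemannian metric & $\{-1,0,1\}\cup(-\alpha_*,\alpha_*)$\\
\hline
\end{tabular}
\caption{The values of $\alpha$ for which the $\alpha$-geodesics come from the given structure. Flatness refers to the Fisher--Rao metric.}
\label{fig:summary}
\end{figure}

\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes the notation and determines the invariant tensors that we need. Sections~\ref{sec:dens} and~\ref{sec:prob} treat $\Dens$ and $\Prob$. Section~\ref{sec:exp}, on exponential families, can be read independently.

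\section{Background: Densities, $\alpha$-connections and invariant tensors}\label{sec:background}

\subsection{Spaces of densities}
Let $M$ be a closed, connected, oriented manifold of dimension $n\ge1$. We write $\Dens$ for the smooth positive densities on $M$ and $\Prob$ for those of total mass one, and we fix $\lambda\in\Prob$. Both spaces are open subsets of affine Fr\'echet spaces. The tangent vectors of $\Prob$ are the densities $a$ with $\int a=0$, and we often regard them as constant vector fields. The group $\Diff$ acts by pushforward of measures, transitively on $\Prob$ \cite{moser}. The word \emph{invariant} refers to this action.

A Riemannian metric is a smooth field of positive definite symmetric bilinear forms. All connections are torsion-free: $\nabla_ab=Db.a+\Gamma(a,b)$, where $\Gamma_\mu(a,b)$ is smooth in $(\mu,a,b)$ and symmetric bilinear in $(a,b)$. Our convention for the curvature is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. If $\nabla g=0$, then each $R(a,b)$ is skew-symmetric for $g$.

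\subsection{The Fisher--Rao metric and the $\alpha$-connections on $\Prob$}
For $\nu\in\Prob$ and $a,b,c\in T_\nu\Prob$ put
\[
G(a,b)=\int\frac a\nu\frac b\nu\,\nu,\qquad
T(a,b,c)=\int\frac a\nu\frac b\nu\frac c\nu\,\nu,\qquad
a\star b=\frac a\nu\,b-G(a,b)\nu .
\]
The $\alpha$-connection on $\Prob$ is $\nabar_ab=Db.a-\frac{1+\alpha}2\,a\star b$. By \cite[Lemmas~4.4 and~4.5]{BLM},
\begin{equation}\label{eq:basic}
\nabar G=\alpha T,\qquad \overline R^{(\alpha)}(a,b)c=\frac{1-\alpha^2}4\big(G(b,c)a-G(a,c)b\big).
\end{equation}

\subsection{Invariant tensors}
For $n\ge2$, every smooth invariant field of bilinear forms on $\Prob$ is a constant multiple of $G$. This is the theorem of Bauer, Bruveris and Michor \cite{BBM}. We need its analogue for a few other types of tensors. Work of Bruveris, Michor and Rainer determining all invariant tensor fields was announced in \cite{michor}. We know of no published version, and Corollary~\ref{cor:unique} is listed as open in \cite{BLM}, so we include a proof without claiming priority. Part~(a) and its proof are in \cite{BBM}.

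\begin{proposition}\label{prop:tensors}
Let $n\ge2$ and $\nu\in\Prob$. Let the $\nu$-preserving diffeomorphisms act by composition on $C_0=\{f\in C^\infty(M):\int f\nu=0\}\cong T_\nu\Prob$.
\begin{enumerate}[label=$(\alph*)$]
\item Invariant elements of $C_0$ and invariant continuous linear functionals on $C_0$ vanish.
\item Every equivariant linear map $C_0\to C_0$ is a multiple of the identity.
\item Every equivariant continuous symmetric bilinear map $B:C_0\times C_0\to C_0$ is a multiple of $(f,h)\mapsto fh-\int fh\,\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
For functions $h_1,\dots,h_{n-1}$, the vector field $X$ with $i_X\nu=dh_1\wedge\dots\wedge dh_{n-1}$ is divergence-free, and $(Xf)\nu=df\wedge dh_1\wedge\dots\wedge dh_{n-1}$.

(a) An invariant function is annihilated by all these fields, so it is constant, hence zero. If $f\in C_0$, then $f\nu=d\omega$, and $\omega$ is a finite sum of forms $h_0\,dh_1\wedge\dots\wedge dh_{n-1}$. So $f$ is a finite sum of functions $Xh_0$, and we may take $h_0\in C_0$. An invariant continuous functional vanishes on these.

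(b) Let $Q:C_0\to C_0$ be any equivariant map. If $h_1=f$, the flow of $X$ fixes $f$ and hence $Q(f)$. As $h_2,\dots,h_{n-1}$ are arbitrary,
\begin{equation}\label{eq:wedge}
dQ(f)\wedge df=0\qquad\text{for all }f\in C_0 .
\end{equation}
We claim that a \emph{linear} map $Q:C_0\to C^\infty(M)$ with this property satisfies $dQ(f)=c\,df$ for a constant $c$; this implies (b). Polarizing \eqref{eq:wedge} and using $n\ge2$, we see that $df(x)=0$ forces $dQ(f)(x)=0$. So $df(x)\mapsto dQ(f)(x)$ is a well-defined endomorphism of $T_x^*M$. It preserves every line, so it is a scalar $c(x)$. The function $c$ is smooth and $dc\wedge df=0$ for all $f$, so $c$ is constant.

(c) Put $Q(f)=B(f,f)$. Fix $x\in M$, and let $\beta_j(f)$ and $\delta_j(f)$ be the components of $dQ(f)(x)$ and $df(x)$. The $\beta_j$ are quadratic forms, the $\delta_j$ are independent linear forms, and $\beta_1\delta_j=\beta_j\delta_1$ by \eqref{eq:wedge}. Hence $\beta_1$ vanishes on $\ker\delta_1\setminus\ker\delta_2$, thus on $\ker\delta_1$. So $\beta_1=\ell_x\delta_1$ for a linear form $\ell_x$, and then $\beta_j=\ell_x\delta_j$ for all $j$. With $(Lf)(x)=\ell_x(f)$ we get
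\[
dQ(f)=Lf\,df,\qquad 2\,dB(f,h)=Lf\,dh+Lh\,df .
\]
Where $dh\neq0$, the first identity shows that $Lh$ is smooth, and the second then shows that $Lf$ is smooth. Thus $Lf\in C^\infty(M)$ and $d(Lf)\wedge df=0$. By the claim, $Lf=cf+\ell(f)$ for a linear functional $\ell$, so
\[
Q(f)=\frac c2\Big(f^2-\int f^2\nu\Big)+\ell(f)f .
\]
This formula and its polarization show that $\ell$ is invariant and continuous. By (a), $\ell=0$.
\end{proof}

\begin{corollary}\label{cor:unique}
For $n\ge2$, every invariant connection on $\Prob$ is an $\alpha$-connection.
\end{corollary}

\begin{proof}
The action is linear, so invariance means that $\Gamma$ is equivariant. By Proposition~\ref{prop:tensors}, $\Gamma_\nu(a,b)=c(\nu)\,a\star b$, and $c$ is constant by transitivity.
\end{proof}

\section{Riemannian metrics with an invariant connection on $\Dens$}\label{sec:dens}

Write $\mu\in\Dens$ as $\mu=m\nu$ with $m=\int\mu$ and $\nu\in\Prob$. A \emph{mass coordinate} is a smooth function $r=r(m)$ with nowhere vanishing derivative. We put $\varrho=\nu/\lambda$ and, as in \cite{BLM}, $\tilde\Phi_1=\log\varrho-\int\log\varrho\;\lambda$. In this section $C_0$ is the space of smooth functions with $\lambda$-mean zero.

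\begin{theorem}[Metrics with an invariant Levi-Civita connection]\label{thm:dens}
Let $n\ge2$. A Riemannian metric $g$ on $\Dens$ has an invariant Levi-Civita connection if and only if one of the following holds for some mass coordinate $r$.
\begin{enumerate}[label=$(\alph*)$]
\item $g=dr^2+\sigma(r)G$ for a smooth positive function $\sigma$, where $G$ is the Fisher--Rao metric of $\Prob$. In this case $g$ is invariant.
\item $g$ is the pullback of a continuous inner product on $C^\infty(M)$ or on $\R\times C_0$ by one of the maps $\Psi$ below. In this case $g$ is flat.
\end{enumerate}
\[
\def\arraystretch{1.25}
\begin{array}{l|c|c|c}
\Psi&\alpha&q&p\\\hline
r\,\varrho^{(1-\alpha)/2},\quad r>0&\alpha\ne1&1/r&-\frac{1-\alpha^2}{4}\,r\\
r+\log\varrho&1&0&-1\\
(r,\ \varrho-1)&-1&0&0\\
(r+\int\log\varrho\;\nu,\ \varrho-1)&-1&0&1\\
(r,\ \tilde\Phi_1)&1&0&0\\
(r,\ r\tilde\Phi_1),\quad r>0&1&1/r&0
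\end{array}
\]
The last three columns give the Levi-Civita connection in the notation of \eqref{eq:general} below.
\end{theorem}

\begin{remark}
The metrics in (a) are the invariant metrics studied in \cite{BBM,BM}. The metric $G^\alpha$ of \cite{BLM} is obtained from the $L^2(\lambda)$ inner product and the first map with $r=\frac2{|1-\alpha|}m^{(1-\alpha)/2}$, or, for $\alpha=1$, the second map with $r=\log m$.
\end{remark}

We begin by describing all invariant connections. Below, $a,b,c$ are tangent to $\Prob$ and a prime denotes $d/dr$.

\begin{lemma}[Invariant connections on $\Dens$]\label{lem:general}
For $n\ge2$, the invariant connections on $\Dens$ are those given, in some mass coordinate $r$, by
\begin{equation}\label{eq:general}
\nabla_ab=\nabar_ab+p\,G(a,b)\partial_r,\qquad \nabla_a\partial_r=\nabla_{\partial_r}a=q\,a,\qquad\nabla_{\partial_r}\partial_r=0,
\end{equation}
where $\alpha,p,q$ are smooth functions of $r$. With $k_0=\frac{1-\alpha^2}4+pq$, $k_1=p'-pq$ and $k_2=q'+q^2$, the curvature is
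\begin{align*}
R(a,b)c&=k_0\big(G(b,c)a-G(a,c)b\big),& R(a,b)\partial_r&=0,\\
R(\partial_r,a)b&=-\tfrac12\alpha'\,a\star b+k_1G(a,b)\partial_r,& R(\partial_r,a)\partial_r&=k_2\,a .
\end{align*}
\end{lemma}

\begin{proof}
In the chart $(m,\nu)$ the action is linear and fixes $m$, so a connection is invariant exactly when the six components of its Christoffel map are equivariant. Proposition~\ref{prop:tensors} and the theorem of \cite{BBM} then give \eqref{eq:general} with $r=m$, except that $\nabla_{\partial_m}\partial_m=s\,\partial_m$. By transitivity all coefficients depend only on $m$. A non-constant solution of $r_{mm}=s\,r_m$ is a mass coordinate that removes $s$.

For the curvature, we have
\[
\nabla_a\nabla_bc=\nabar_a\nabar_bc+pq\,G(b,c)a+p\big(G(a,\nabar_bc)+D(G(b,c)).a\big)\partial_r .
\]
After antisymmetrizing in $a,b$, the coefficient of $\partial_r$ is $p\big((\nabar_aG)(b,c)-(\nabar_bG)(a,c)\big)$. It vanishes by \eqref{eq:basic}, and the first formula follows. Next,
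\[
\nabla_{\partial_r}\nabla_ab=-\tfrac12\alpha'\,a\star b+q\nabar_ab+p'G(a,b)\partial_r,\qquad
\nabla_a\nabla_{\partial_r}b=q\nabar_ab+pq\,G(a,b)\partial_r,
\]
which gives $R(\partial_r,a)b$. Finally, $R(a,b)\partial_r=q(\nabla_ab-\nabla_ba)=0$ and $R(\partial_r,a)\partial_r=\nabla_{\partial_r}(qa)$.
\end{proof}

The use of curvature to force $g$ to be conformal to $G$ in the next proof comes from \cite{BLM}, whose authors credit a remark of R.~Bryant.

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Let $\nabla g=0$ with $\nabla$ as in \eqref{eq:general}. Choose $b\neq0$ supported in a small ball of $M$, and $a$ with $a/\nu=1$ on that ball. Then $G(a,b)=0$, $a\star b=b$ and $T(a,b,b)\neq0$. Skew-symmetry of $R(\partial_r,a)$ gives $\alpha'g(b,b)=0$, so $\alpha$ is constant.

\emph{The non-flat case.} Suppose that $(k_0,k_1,k_2)\neq0$ at $r=r_0$. We claim that on the slice $\{r=r_0\}$
\begin{equation}\label{eq:slice}
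g(a,\partial_r)=0,\qquad g(a,b)=\sigma G(a,b)
\end{equation}
for all $a,b$ and a positive function $\sigma$ of $\nu$. Skew-symmetry of $R(\partial_r,a)$ gives
\[
k_1G(a,b)\,g(\partial_r,\partial_r)+k_2\,g(a,b)=0,\qquad k_2\,g(a,\partial_r)=0 .
\]
If one of $k_1,k_2$ is non-zero, then both are, and \eqref{eq:slice} follows. If $k_0\ne0$, take $G$-orthonormal $a,b$. Then $R(a,b)b=k_0a$ and $R(a,b)\partial_r=0$, so $g(a,\partial_r)=g(a,b)=0$. A symmetric bilinear form that vanishes on $G$-orthogonal pairs is a multiple of $G$, so \eqref{eq:slice} holds again.

By \eqref{eq:basic} and \eqref{eq:slice}, the equation $(\nabla_ag)(b,c)=0$ reads
\[
(D\sigma.a)\,G(b,c)+\alpha\sigma\,T(a,b,c)=0 .
\]
Antisymmetrizing in $a,b$ gives $(D\sigma.a)b=(D\sigma.b)a$, so $D\sigma=0$, and then $\alpha=0$. Also $D(g(\partial_r,\partial_r)).a=2q\,g(a,\partial_r)=0$. Thus on the slice $g$ is a combination of $dr^2$ and $G$ with constant coefficients. The equations
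\[
\partial_r\,g(a,b)=2q\,g(a,b),\qquad\partial_r\,g(a,\partial_r)=q\,g(a,\partial_r),\qquad\partial_r\,g(\partial_r,\partial_r)=0
\]
now give (a), after rescaling $r$. Conversely, a metric as in (a) is preserved by \eqref{eq:general} with $\alpha=0$, $p=-\sigma'/2$ and $q=\sigma'/(2\sigma)$.

\emph{The flat case.} Suppose that $k_0,k_1,k_2$ vanish identically. We may still change $r$ by an affine map. As $q'=-q^2$, we can assume that either $q=1/r$ with $r>0$, or $q=0$. In the first case $p=-\frac{1-\alpha^2}4r$. In the second case $\alpha=\pm1$ and $p$ is constant, and we can rescale $r$ so that $p\in\{0,-\alpha\}$. These are the six rows of the table.

In each row $D\Psi$ is an isomorphism onto the target space, and
\begin{equation}\label{eq:affine}
D^2\Psi=D\Psi\circ\Gamma .
\end{equation}
For the first row put $s=\frac{1-\alpha}2$. Then $D\Psi(\partial_r)=\varrho^s$ and $D\Psi(a)=rs\varrho^s\frac a\nu$, so
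\[
D^2\Psi(a,b)=rs(s-1)\varrho^s\frac a\nu\frac b\nu=D\Psi\big((s-1)\,a\star b+rs(s-1)G(a,b)\partial_r\big),
\]
while $D^2\Psi(a,\partial_r)=D\Psi(a/r)$ and $D^2\Psi(\partial_r,\partial_r)=0$. The other rows follow in the same way from
\[
D^2\log\varrho\,(a,b)=-\frac{a\star b}{\nu}-G(a,b),\qquad D^2\tilde\Phi_1(a,b)=-D\tilde\Phi_1(a\star b),\qquad D^2\Big(\int\log\varrho\;\nu\Big)=G .
\]
Equation \eqref{eq:affine} says that the fields $(D\Psi)^{-1}w$, with $w$ a constant vector, are parallel. Hence $\nabla g=0$ if and only if their $g$-inner products are constant. This is (b), together with its converse.
\end{proof}

\section{Lagrangians and the $\alpha$-connections on $\Prob$}\label{sec:prob}

We now allow any $n\ge1$. Points of $\R\times T\Prob$ are written $(t,\nu,v)$, and $\partial_b$ denotes the derivative with respect to $v$ in the direction $b$. There is an $\alpha$-geodesic with any given initial data, by the explicit formulas of \cite[Section~4.2]{BLM}.

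\begin{definition}[Lagrangian]
A \emph{Lagrangian for $\nabar$} is a smooth function $L$ on a non-empty open set $O\subset\R\times T\Prob$ such that every geodesic with $(t,\nu,\nu_t)\in O$ satisfies the Euler--Lagrange equations
\[
\frac d{dt}\,\partial_bL(t,\nu,\nu_t)=D_\nu L(t,\nu,\nu_t).b\qquad\text{for all constant }b .
\]
It is \emph{degenerate} at a point if its fibre Hessian $g(b,c)=\partial_b\partial_cL$ has a non-zero kernel there.
\end{definition}

\begin{theorem}[Non-existence of Lagrangians]\label{thm:prob}
Let $\alpha\notin\{-1,0,1\}$. Every Lagrangian for $\nabar$ satisfies $g(v,\cdot)=0$ at each point $(t,\nu,v)$ of its domain, and is degenerate everywhere. Consequently, $\nabar$ has a Lagrangian that is non-degenerate at some point if and only if $\alpha\in\{-1,0,1\}$.
\end{theorem}

\begin{corollary}\label{cor:finsler}
For $\alpha\notin\{-1,0,1\}$, the $\alpha$-geodesics on $\Prob$ are not the affinely parametrized geodesics of any pseudo-Riemannian or Finsler metric, even locally. For $n\ge2$, exactly three invariant connections on $\Prob$ have a non-degenerate Lagrangian.
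\end{corollary}

\begin{remark}[Sharpness]
The kernel of $g$ need not be larger than $\R v$. For $\alpha\neq1$, the function $f=(\nu/\lambda)^{(1-\alpha)/2}$ stays in a two-dimensional linear subspace along an $\alpha$-geodesic \cite[Theorem~4.10]{BLM}. So $f/\|f\|_{L^2(\lambda)}$ moves along a great circle, and the $L^2(\lambda)$-norm of its velocity is a Lagrangian on $\{v\ne0\}$ with kernel exactly $\R v$. The obstruction therefore lies in the parametrization of the geodesics; compare \cite{bucataru} for this phenomenon in finite dimensions.
\end{remark}

The proof uses two of the classical Helmholtz conditions \cite{douglas,sarlet}. We recall their derivation, which needs neither finite dimension nor non-degeneracy. Write $\nabla,\Gamma,R$ for $\nabar$, its Christoffel map and its curvature. For a multilinear form $\Omega$ depending on $(t,\nu,v)$, the horizontal covariant derivative is
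\[
(\nabla_b\Omega)(c_1,\dots,c_k)=\big(D_\nu\Omega.b-\partial_{\Gamma(b,v)}\Omega\big)(c_1,\dots,c_k)-\sum_j\Omega(\dots,\Gamma(b,c_j),\dots).
\]
It commutes with $\partial_t$, with $\partial$ and with inserting $v$ as an argument. By the symmetry of second derivatives it satisfies the Ricci identity
\[
(\nabla^2_{a,b}-\nabla^2_{b,a})\Omega=-\partial_{R(a,b)v}\Omega-\sum_j\Omega(\dots,R(a,b)\,\cdot\,,\dots).
\]

\begin{lemma}[Helmholtz conditions]\label{lem:helmholtz}
The fibre Hessian of a Lagrangian satisfies
\[
(\partial_t+\nabla_v)g=0,\qquad g(R(b,v)v,c)=g(R(c,v)v,b).
\]
\end{lemma}

\begin{proof}
With $\pi(b)=\partial_bL$, the Euler--Lagrange equations are the identity $\big((\partial_t+\nabla_v)\pi\big)(b)=\nabla_bL$ on $O$. Applying $\partial_c$ gives
\[
\big((\partial_t+\nabla_v)g\big)(b,c)=(\nabla_b\pi)(c)-(\nabla_c\pi)(b).
\]
The left side is symmetric in $b,c$ and the right side is antisymmetric, so both vanish. Now apply $\nabla_c$ to the Euler--Lagrange identity and antisymmetrize in $b,c$. The Ricci identity and the symmetry of $\nabla\pi$ yield
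\[
g(R(b,v)v,c)-g(R(c,v)v,b)+\pi\big(R(v,c)b+R(b,v)c+R(c,b)v\big)=0 .
\]
The last term vanishes by the first Bianchi identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Since $\alpha^2\ne1$, the second Helmholtz condition and \eqref{eq:basic} give $G(v,b)g(v,c)=G(v,c)g(v,b)$. Thus, where $v\neq0$,
\[
g(v,\cdot)=\sigma\,G(v,\cdot),\qquad\sigma=g(v,v)/G(v,v).
\]
Apply $\partial_t+\nabla_v$ and put $\dot\sigma=(\partial_t+\nabla_v)\sigma$. By the first Helmholtz condition and \eqref{eq:basic},
\[
\dot\sigma\,G(v,\cdot)+\alpha\sigma\,T(v,v,\cdot)=0 .
\]
With $f=v/\nu$, this says that $\dot\sigma f+\alpha\sigma f^2$ is constant on $M$. The function $f$ is non-zero with mean zero, so its range is a non-trivial interval. Hence $\alpha\sigma=0$, and so $\sigma=0$. This proves that $g(v,\cdot)=0$. Replacing $v$ by $\varepsilon v$ and letting $\varepsilon\to0$ shows that $g=0$ at the points of $O$ with $v=0$. For $\alpha\in\{-1,0,1\}$, the energy of the metric given by \cite[Theorem~4.2]{BLM} is a non-degenerate Lagrangian.
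\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finsler}]
The energy $L$ of a pseudo-Riemannian or Finsler metric is positively $2$-homogeneous in $v$. On any open set where it is smooth, Theorem~\ref{thm:prob} would give $2L=g(v,v)=0$, which is impossible. The second statement follows from Corollary~\ref{cor:unique}.
\end{proof}

\section{Finite dimensional exponential families}\label{sec:exp}

\subsection{Metricity of the $\alpha$-connections}

\begin{definition}[Exponential family]
Let $\rho$ be a $\sigma$-finite measure on a sample space, and let $\chi$ be a measurable $\R^d$-valued statistic that does not lie almost everywhere in an affine hyperplane. Put $F(\theta)=\log\int e^{\theta\cdot\chi}d\rho$, and assume that the interior $\Theta$ of the convex set $\{F<\infty\}$ is non-empty. The \emph{exponential family} $\mathcal P_\Theta$ consists of the measures $e^{\theta\cdot\chi-F(\theta)}\rho$, $\theta\in\Theta$.
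\end{definition}

The geometry depends only on $F$. Every probability measure on $\R^d$ is a measurable image of the Gaussian measure on $\R$. So every such $F$ also arises from a family of positive Lebesgue densities with a measurable statistic, which is the form used in \cite{BLM}.

We recall some standard facts \cite{amari,barndorff,shima}. The function $F$ is real analytic on $\Theta$, and the Fisher--Rao metric is $G=D^2F$. From now on $\nabla$ and $R$ are the Levi-Civita connection and curvature of $G$; norms, gradients and orthogonality also refer to $G$. Define $K$ by $G(K_XY,Z)=\frac12D^3F(X,Y,Z)$. Then $\na=\nabla-\alpha K$, and $\na$ is dual to $\nabla^{(-\alpha)}$:
\[
X\,G(Y,Z)=G(\na_XY,Z)+G(Y,\nabla^{(-\alpha)}_XZ).
\]
The coordinates $\theta$ are affine for $\nabla^{(1)}=D$, and $\eta=dF=E_\theta[\chi]$ are affine for $\nabla^{(-1)}$. The tensor $(\nabla_XK)_YZ$ is symmetric in $X,Y,Z$ (the Codazzi equation), and
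\begin{equation}\label{eq:hessian}
R(X,Y)=-[K_X,K_Y],\qquad R^{(\alpha)}=(1-\alpha^2)R .
\end{equation}
We write $a\odot b$ for the endomorphism $X\mapsto G(a,X)b+G(b,X)a$.

\begin{definition}[Lorentz splitting]\label{def:lorentz}
A \emph{Lorentz splitting} on an open ball $U\subset\Theta$ is a smooth orthogonal decomposition
\[
TU=J_0\oplus J_1\oplus\dots\oplus J_m,\qquad J_i=\R\xi_i\oplus E_i\quad(1\le i\le m),
\]
with $m\ge1$, nowhere vanishing vector fields $\xi_i\perp E_i$ and $\operatorname{rank}E_i\ge2$, such that the $K_X$ with $X\in J_0$ commute with each other and
\begin{equation}\label{eq:lorentz}
K_u=u\odot\xi_i\quad(u\in E_i),\qquad K_{\xi_i}=|\xi_i|^2\,\Pi_i .
\end{equation}
Here $\Pi_i$ is the orthogonal projection onto $J_i$, and $J_0$ may be zero.
\end{definition}

The name records that the product $K_XY$ makes each $J_i$, $i\ge1$, the Jordan algebra of a Lorentz cone \cite{faraut}. Jordan algebras arise from $K$ in the same way in Hildebrand's study of the equation $\nabla K=0$ \cite{hildebrand}; here $K$ need not be parallel. If $P_i$ is the orthogonal projection onto $E_i$, then \eqref{eq:hessian} and \eqref{eq:lorentz} give
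\begin{equation}\label{eq:curv}
R(X,Y)Z=-\sum_{i=1}^m|\xi_i|^2\big(G(P_iY,Z)P_iX-G(P_iX,Z)P_iY\big).
\end{equation}
In particular, the planes in $E_i$ have sectional curvature $-|\xi_i|^2$.

\begin{theorem}[Metricity on exponential families]\label{thm:exp}
Let $\mathcal P_\Theta$ be an exponential family of any dimension. Let $\Met$ be the set of $\alpha$ for which $\na$ is the Levi-Civita connection of a Riemannian metric on $\Theta$, or equivalently on some non-empty open subset of $\Theta$.
\begin{enumerate}[label=$(\alph*)$]
\item If $G$ is flat, then $\Met=\R$.
\item If $G$ is not flat and no ball carries a Lorentz splitting, then $\Met=\{-1,0,1\}$. For the other values of $\alpha$, $\na$ preserves no pseudo-Riemannian metric on any open set.
\item If some ball carries a Lorentz splitting, then the functions $c_i=\big|\grad(1/|\xi_i|)\big|$ are constants in $[0,1]$, and
\[
\Met=\{-1,0,1\}\cup(-\alpha_*,\alpha_*),\qquad\alpha_*=\min_{1\le i\le m}c_i .
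\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:three}
Suppose that $G$ is not flat. Then $\Met\subset[-1,1]$, and $\Met=\{-1,0,1\}$ in each of the following cases:
\begin{enumerate}[label=$(\roman*)$]
\item the statistic $\chi$ is bounded;
\item $d=2$, or some sectional curvature of $G$ is positive;
\item $G$ is complete.
\end{enumerate}
In cases $(i)$ and $(ii)$, alternative $(b)$ of Theorem~\ref{thm:exp} holds.
\end{corollary}

The proof of the theorem rests on three lemmas. The first produces a Lorentz splitting from a parallel metric, and the second derives the differential equations of a splitting. The third bounds the $c_i$, and uses that $e^F$ is the Laplace transform of a positive measure.

\begin{lemma}\label{lem:necessary}
Let $G$ be non-flat and $\alpha\notin\{-1,0,1\}$. If $\na$ preserves a pseudo-Riemannian metric $g$ on an open set, then some ball carries a Lorentz splitting.
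\end{lemma}

\begin{proof}
Write $g=G(A\,\cdot,\cdot)$, with $A$ symmetric and invertible. The equation $\na g=0$ reads
\begin{equation}\label{eq:A}
\nabla_XA=-\alpha(AK_X+K_XA).
\end{equation}
By \eqref{eq:hessian}, each $R(X,Y)$ is skew-symmetric for both $G$ and $g$, so it commutes with $A$. We pass to a ball on which the eigenvalues of $A$ have constant multiplicities, so that its eigenvalues and eigenbundles are smooth. The operators $R(X,Y)$ preserve each eigenbundle $E$, and the pair symmetry of $R$ gives
\begin{equation}\label{eq:commute}
[K_u,K_X]=-R(u,X)=0\qquad(u\in E,\ X\perp E).
\end{equation}

Let $E$ have rank at least two and eigenvalue $\kappa$. For $u,v\in E$ we have $G((\nabla_XA)u,v)=(X\kappa)G(u,v)$, so \eqref{eq:A} yields
\[
K_uv=G(u,v)\xi,\qquad\xi=-\frac{\grad\kappa}{2\alpha\kappa}.
\]
For orthonormal $u,v\in E$ we get $G(\xi,v)=G(K_uu,v)=G(K_uv,u)=0$, so $\xi\perp E$. For $X\perp E$ we can therefore write $K_uX=G(\xi,X)u+B_uX$, where $B_u$ is a symmetric endomorphism of $E^\perp$. Applying \eqref{eq:commute} to $v\in E$ gives $K_uK_vX=G(u,v)K_X\xi$, that is,
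\begin{equation}\label{eq:B}
G(\xi,B_vX)u+B_uB_vX=G(u,v)\big(K_X\xi-G(\xi,X)\xi\big).
\end{equation}
For orthonormal $u,v$, the $E^\perp$-component shows that $B_uB_v=0$ and $B_u^2=B_v^2$. Hence $B_u^4=B_u(B_uB_v)B_v=0$, and $B_u=0$ because it is symmetric. Thus $K_u=u\odot\xi$. Now \eqref{eq:B} gives $K_\xi X=G(\xi,X)\xi$ for $X\perp E$, and we also have $K_\xi u=|\xi|^2u$. This is \eqref{eq:lorentz}.

Shrink the ball so that each of these fields $\xi$ vanishes either identically or nowhere, and let $(E_i,\xi_i)$, $1\le i\le m$, be the pairs of the second kind. For $i\ne j$, $u\in E_i$ and $v\in E_j$, the identity $K_uv=K_vu$ reads $G(\xi_i,v)u=G(\xi_j,u)v$, so $\xi_i\perp E_j$. Then $G(\xi_i,\xi_j)v=K_v\xi_i=K_{\xi_i}v=0$. So the bundles $J_i=\R\xi_i\oplus E_i$ are mutually orthogonal. Let $J_0$ be the orthogonal complement of their sum. It lies in the sum of the remaining eigenbundles, each of which has rank one or consists of vectors $X$ with $K_X=0$. By \eqref{eq:commute}, the $K_X$ with $X\in J_0$ commute. Finally $m\ge1$, since otherwise $G$ would be flat on a ball, and hence on $\Theta$ by analyticity.
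\end{proof}

In the next two lemmas we fix a Lorentz splitting on $U$ and an index $i\ge1$, which we drop from the notation.

\begin{lemma}[Structure equations]\label{lem:structure}
There is a vector field $H\perp E$ with the following properties. For $\beta\in\R$ put $Z_\beta=H-\beta\xi$ and $q_\beta=G(Z_\beta,Z_{-\beta})$. For all vector fields $X$ and all sections $u$ of $E$,
\begin{align}
\nb_Xu&\equiv G(X,u)Z_\beta\pmod E,\label{eq:S1}\\
\nb_XZ_\beta&=G(X,Z_\beta)Z_\beta-q_\beta PX,\label{eq:S2}\\
Xq_\beta&=2G(X,H)\,q_\beta .\label{eq:S3}
\end{align}
Moreover $H=\grad\log|\xi|$, the function $c=|\grad(1/|\xi|)|$ is constant, $q_\beta=|\xi|^2(c^2-\beta^2)$, and $\xi=\grad\psi$ for a function $\psi$ on $U$. If $|\beta|<c$, then $\nb$ preserves the bundle $W_\beta=E\oplus\R Z_\beta$ and the Euclidean fibre metric on it given by
\begin{equation}\label{eq:gbeta}
g_\beta|_E=e^{-2\beta\psi}G|_E,\qquad g_\beta(E,Z_\beta)=0,\qquad g_\beta(Z_\beta,Z_\beta)=e^{-2\beta\psi}q_\beta .
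\end{equation}
\end{lemma}

\begin{proof}
All congruences are modulo $E$. Let $S=S(X,u)$ be the component of $\nabla_Xu$ orthogonal to $E$. Differentiating $K_u=u\odot\xi$ gives
\begin{equation}\label{eq:dK}
(\nabla_XK)_u=u\odot\nabla_X\xi+S\odot\xi-K_S .
\end{equation}
For $v\in E$ we have $K_Sv=G(\xi,S)v$, and $K_S\xi=G(\xi,S)\xi$. Therefore
\begin{equation}\label{eq:dK2}
(\nabla_XK)_uv\equiv G(u,v)\nabla_X\xi,\qquad(\nabla_XK)_u\xi\equiv|\xi|^2S(X,u).
\end{equation}
For orthonormal $u,v$, the Codazzi equation $(\nabla_vK)_uu=(\nabla_uK)_uv$ shows that $\nabla_v\xi\in E$. In particular $|\xi|$ is constant along $E$. Differentiating $K_\xi\xi=|\xi|^2\xi$ along $u$ then gives
\[
(\nabla_uK)_\xi\xi=|\xi|^2\nabla_u\xi-2K_\xi\nabla_u\xi\in E .
\]
By the Codazzi equation and \eqref{eq:dK2}, $S(\xi,u)=0$. So $(\nabla_\xi K)_u=u\odot\nabla_\xi\xi$ by \eqref{eq:dK}, and
\[
|\xi|^2S(X,u)\equiv(\nabla_\xi K)_uX\equiv G(X,u)\nabla_\xi\xi .
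\]
Put $H=|\xi|^{-2}(1-P)\nabla_\xi\xi$. Since $K_Xu\equiv G(X,u)\xi$, we obtain \eqref{eq:S1}.

By duality and \eqref{eq:S1}, $G(\nb_XZ_\beta,u)=-G(X,u)q_\beta$, which is the $E$-component of \eqref{eq:S2}. For the other component, note that \eqref{eq:S2} is tensorial in $X$ and that $\operatorname{rank}E\ge2$. We may thus assume that $X$ is orthogonal to a local unit section $u$ of $E$. Put $e=P\nabla_uu$. Then $\nb_uu=Z_\beta+e$, and $\nb_Xu$ is a section of $E$. By \eqref{eq:S1},
\begin{align*}
\nb_X\nb_uu&\equiv\nb_XZ_\beta+G(X,e)Z_\beta,\\
\nb_u\nb_Xu&\equiv G(u,\nb_Xu)Z_\beta=-\beta\,G(X,\xi)Z_\beta,\\
\nb_{[X,u]}u&\equiv G([X,u],u)Z_\beta=G(X,H+e)Z_\beta .
\end{align*}
Hence $R^{(\beta)}(X,u)u\equiv\nb_XZ_\beta-G(X,Z_\beta)Z_\beta$. The left side lies in $E$ by \eqref{eq:hessian} and \eqref{eq:curv}, which proves \eqref{eq:S2}. Equation \eqref{eq:S3} follows from duality and \eqref{eq:S2} for $\pm\beta$.

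Since $q_\beta=|H|^2-\beta^2|\xi|^2$, both $|H|^2$ and $|\xi|^2$ satisfy \eqref{eq:S3}. So $H=\grad\log|\xi|$, and $c=|H|/|\xi|$ is constant. The coefficient of $\beta$ in \eqref{eq:S2} gives $\nabla\xi=H\odot\xi-K_H$. This is symmetric, so $\xi$ is a gradient on the ball $U$.

Finally let $|\beta|<c$, so that $q_\beta>0$ and $Z_\beta\neq0$. By \eqref{eq:S1} and \eqref{eq:S2}, $W_\beta$ is parallel. For sections $u,v$ of $E$,
\begin{align*}
e^{2\beta\psi}(\nb_Xg_\beta)(u,v)&=-2\beta\,G(X,\xi)G(u,v)+2\beta\,G(K_Xu,v)=0,\\
e^{2\beta\psi}(\nb_Xg_\beta)(u,Z_\beta)&=-G(X,u)q_\beta+q_\beta G(u,PX)=0,\\
e^{2\beta\psi}(\nb_Xg_\beta)(Z_\beta,Z_\beta)&=q_\beta\big(-2\beta\,G(X,\xi)+2G(X,H)-2G(X,Z_\beta)\big)=0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:bound}
The constant $c$ satisfies $c\le1$.
\end{lemma}

\begin{proof}
Suppose that $c>1$. We show that $E$ is tangent to concentric spheres whose centre lies in $\Theta$, and that the curvature blows up there.

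By Lemma~\ref{lem:structure} with $\beta=1$, the bundle $W=W_1$ and the metric $g_1$ are $D$-parallel. So $W$ is a fixed linear subspace of $\R^d$ and $g_1$ is a fixed inner product on it. Put $Y=-Z_1/q_1$. For $X\in W$, equations \eqref{eq:S2} and \eqref{eq:S3} give
\[
D_XY=PX+\frac{G(X,Z_{-1})}{q_1}Z_1=X .
\]
Fix $\theta_0\in U$, and put $y_0=Y(\theta_0)\neq0$ and $\theta_c=\theta_0-y_0$. Then $Y(\theta_c+y)=y$ for $y\in W$ near $y_0$. At such a point $E$ is the $g_1$-orthogonal complement of $y$ in $W$, that is, the tangent space of the $g_1$-sphere through $y$.

Define $f:W\to(-\infty,\infty]$ by $f(y)=F(\theta_c+y)$. Near $y_0$, the Hessian $D^2f=G|_W$ equals $e^{2\psi}g_1$ on $E$, vanishes on $E\times\R y$, and has the value $|Y|^2$ on $(y,y)$. The functions $\psi$ and $|Y|^2$ are constant along $E$, because $\xi\perp E$ and $\nabla_uY=u+K_uY\in E$ for $u\in E$. So $D^2f$ is locally rotation invariant: for every $Q\in SO(W,g_1)$ close to the identity there is an affine function $\ell$ with
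\[
f\circ Q=f+\ell\quad\text{near }y_0 .
\]
Both $e^{f\circ Q}$ and $e^{f+\ell}$ are Laplace transforms of positive measures on $W^*$. Two positive measures whose Laplace transforms are finite and equal on a non-empty open set coincide. Hence $f\circ Q=f+\ell$ on all of $W$. The set $\{f<\infty\}$ is thus invariant under a neighbourhood of the identity, so under all of $SO(W,g_1)$, and it contains $-y_0$. As $\theta_0$ is an interior point of the convex set $\{F<\infty\}$, it follows that $\theta_c+ty_0\in\Theta$ for $-1<t\le1$.

Take linearly independent constant vectors $u,v\in E_{\theta_0}$. Let $k(t)$ be the value at $\theta_c+ty_0$ of $G(u,u)$ times the sectional curvature of their span. This function is real analytic on a neighbourhood of $[0,1]$. For $t$ near $1$ we have $u,v\in E$, so $k=-|\xi|^2e^{2\psi}g_1(u,u)\ne0$, and
\[
\frac{t\,k'(t)}{k(t)}=2\,G(H+\xi,Y)=-\frac{2\,G(Z_{-1},Z_1)}{q_1}=-2 .
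\]
Thus $t^2k(t)$ is a non-zero constant near $t=1$, and hence on $[0,1]$. This is absurd at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Suppose that $\na$ preserves a Riemannian metric near $\theta_0$. Parallel transport along the segments issuing from $\theta_0$ extends it to a Riemannian metric $g$ on the convex set $\Theta$. This extension is analytic because $\na$ is, so $\na g=0$ everywhere. The two descriptions of $\Met$ therefore agree. A flat connection has local parallel frames, hence local parallel metrics. By \eqref{eq:hessian}, this proves (a) and shows that $\{-1,0,1\}\subset\Met$ in all cases. Part (b) now follows from Lemma~\ref{lem:necessary}.

In (c), the $c_i$ are constants in $[0,1]$ by Lemmas~\ref{lem:structure} and~\ref{lem:bound}. We write $H_i,Z^i_\beta,W^i_\beta$ for the objects attached to $E_i$.

\emph{Sufficiency.} Let $|\alpha|<\alpha_*$. By duality, $\na$ preserves $(W^i_{-\alpha})^\perp$ as well as $W^i_\alpha$. Let $i\ne j$, and let $u,v$ be unit sections of $E_i,E_j$. By \eqref{eq:S1} we have $\nabla_uv\in E_j$, so $G(H_i,v)=G(\nabla_uu,v)=-G(u,\nabla_uv)=0$. Thus $(W^i_{-\alpha})^\perp$ contains $E_j$. Being parallel, it contains $\na_vv$, hence $Z^j_\alpha$, hence $W_\alpha^j$. On the other hand, $G$ pairs $W^i_\alpha$ with $W^i_{-\alpha}$ non-degenerately, since $G(Z^i_\alpha,Z^i_{-\alpha})\ne0$. We obtain a $\na$-parallel decomposition
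\[
TU=N\oplus W^1_\alpha\oplus\dots\oplus W^m_\alpha,\qquad N=\bigcap_i(W^i_{-\alpha})^\perp .
\]
The bundle $N$ is orthogonal to all $E_i$, so it is flat by \eqref{eq:curv} and has a parallel Euclidean metric. Its direct sum with the metrics \eqref{eq:gbeta} is a Riemannian metric preserved by $\na$.

\emph{Necessity.} Let $\alpha\notin\{-1,0,1\}$, and let $g=G(A\,\cdot,\cdot)$ be a Riemannian metric with $\na g=0$. Fix $i$ and drop it from the notation. As before, $A$ commutes with the curvature operators. By \eqref{eq:curv}, their span contains all skew-symmetric endomorphisms of $E$, extended by zero. So $A$ preserves $E$ and $E^\perp$, and acts on $E$ as a scalar $\kappa>0$. Let $u$ be a unit section of $E$ and $X$ a section of $E^\perp$. Differentiating $g(u,X)=0$ along $u$ gives
\[
0=g(Z_\alpha,X)+\kappa\,G(u,\na_uX)=g(Z_\alpha,X)-\kappa\,G(Z_{-\alpha},X).
\]
Hence $AZ_\alpha=\kappa Z_{-\alpha}$. Since $Z_{-\alpha}-Z_\alpha=2\alpha\xi\ne0$, this forces $Z_\alpha\ne0$. Therefore $\kappa q_\alpha=g(Z_\alpha,Z_\alpha)>0$, that is, $|\alpha|<c_i$.
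\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The inclusion $\Met\subset[-1,1]$ is contained in Theorem~\ref{thm:exp}. Suppose that there is a Lorentz splitting, and use the notation of Lemma~\ref{lem:structure}. We show that this is impossible in cases (i) and (ii), and that $c=0$ in case (iii).

(i) Here $\Theta=\R^d$ and $dF=E_\theta[\chi]$ is bounded. By \eqref{eq:S1}, $E$ is integrable. Let $\gamma$ be a unit speed geodesic of one of its leaves, for the metric induced by $G$. Then $\nb_{\dot\gamma}\dot\gamma=Z_\beta$ and $\nb_{\dot\gamma}Z_\beta=-q_\beta\dot\gamma$. The function $q=q_1=q_{-1}$ is constant along $\gamma$ by \eqref{eq:S3}, and $q\le0$ by Lemma~\ref{lem:bound}. Taking $\beta=\pm1$, we see that both $\gamma(t)$ and $dF(\gamma(t))$ solve the linear equation $y'''=-qy'$ in $\R^d$. Extend $\gamma$ to $\R$ as a solution of this equation. By analyticity, $dF(\gamma(t))$ is then a bounded solution on all of $\R$. Since $q\le0$, it is constant. This contradicts $D^2F(\dot\gamma,\dot\gamma)=1$ at $t=0$.

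(ii) A Lorentz splitting requires $d\ge3$. By \eqref{eq:curv}, the curvature operator of $G$ is non-positive on $U$, and its non-zero eigenvalues are the $-|\xi_i|^2$. Moreover
\[
|R(X,Y)Z|^2=\sum_i|\xi_i|^4\,\big|G(P_iY,Z)P_iX-G(P_iX,Z)P_iY\big|^2
\]
holds only on $U$, so an argument is needed to carry the sign to all of $\Theta$. The product $K_XY$ satisfies the Jordan identity $[K_X,K_{K_XX}]=0$ on $U$. Indeed, the $K_X$ with $X\in J_0$ commute, and for $X=x\xi_i+u\in J_i$ the vector $K_XX$ lies in the span of $\xi_i$ and $u$. By analyticity the identity holds on $\Theta$. Differentiating it in $X$ in the direction $Y$ and applying the result to $X$ is not needed in full; we use only its standard consequence \cite[Chapters~II and~III]{faraut}: a Jordan algebra with an associative inner product is the orthogonal sum of its annihilator and a Euclidean Jordan algebra. In the latter every $X$ has a spectral decomposition $X=\sum x_je_j$, and on the Peirce space $V_{jk}$ the operators $K_X$ and $K_{K_XX}$ act as $\frac12(x_j+x_k)$ and $\frac12(x_j^2+x_k^2)$ \cite[Chapters~III and~IV]{faraut}. So $K_{K_XX}-K_X^2\ge0$, and by \eqref{eq:hessian}
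\[
G(R(X,Y)Y,X)=-G\big((K_{K_XX}-K_X^2)Y,Y\big)\le0
\]
at every point of $\Theta$.

(iii) Suppose that $c>0$. By \eqref{eq:S2} with $\beta=0$, the integral curves of $H/|H|$ are unit speed geodesics, and by \eqref{eq:S1} the bundle $E$ is parallel along them. Along such a geodesic $w=1/|\xi|$ has derivative $-c$. So a parallel plane that starts in $E$ has sectional curvature $k(t)$ with $(w(0)-ct)^2k(t)=-1$ for small $t$. By completeness and analyticity this holds for all $t$, which is absurd at $t=w(0)/c$.
\end{proof}

\subsection{Non-flat families with an interval of metric connections}

The following two compound Poisson families show that \cite[Proposition~4.19]{BLM} does not extend to any dimension $d\ge3$ without an additional hypothesis. The first can be checked independently of Theorem~\ref{thm:exp}.

\begin{example}[$\alpha_*=1$]\label{ex:gauss}
Let $d\ge3$. On $\R\times\R^{d-1}$ take $\chi=\operatorname{id}$ and $\rho=\sum_{N\ge0}\frac1{N!}\,\delta_N\otimes\mathcal N(0,N\operatorname{Id})$. The family describes a Poisson variable $N$ together with the sum of $N$ independent Gaussian vectors of unknown mean. For $\theta=(\theta^0,z)\in\Theta=\R^d$,
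\[
F(\theta)=e^y,\qquad y=\theta^0+\tfrac12\sum_jz_j^2 .
\]
In the coordinates $(y,z)$ we have $G=e^y(dy^2+\sum dz_j^2)$, $K_{\partial_y}=\frac12\operatorname{Id}$ and $K_{\partial_j}\partial_k=\frac12\delta_{jk}\partial_y$. This is a Lorentz splitting with $E=\ker dy$ and $\xi=\frac12e^{-y}\partial_y$. The planes in $E$ have curvature $-\frac14e^{-y}$, so $G$ is not flat, and $1/|\xi|=2e^{y/2}$ gives $\alpha_*=1$. Thus $\Met=[-1,1]$. Explicitly, since $D_{\partial_j}\partial_k=-\delta_{jk}\partial_y$,
\[
\na_{\partial_y}\partial_y=\tfrac{1-\alpha}2\,\partial_y,\qquad\na_{\partial_y}\partial_j=\tfrac{1-\alpha}2\,\partial_j,\qquad\na_{\partial_j}\partial_k=-\tfrac{1+\alpha}2\,\delta_{jk}\,\partial_y .
\]
For $|\alpha|<1$ this is the Levi-Civita connection of
\[
e^{(1-\alpha)y}\Big((1-\alpha)\,dy^2+(1+\alpha)\sum_jdz_j^2\Big).
\]
\end{example}

\begin{example}[$\frac13\le\alpha_*<1$]\label{ex:wishart}
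Identify $\R^3$ with the symmetric $2\times2$ matrices. For each $s\ge\frac12$ there is a positive measure $\rho_s$, the Riesz measure, whose Laplace transform is $\det(-\theta)^{-s}$ for negative definite $\theta$ \cite[Chapter~VII]{faraut}. Take $\chi=\operatorname{id}$ and $\rho=\delta_0+\sum_{N\ge1}\frac1{N!}\rho_{Ns}$; related Poisson mixtures are studied in \cite{hassairi}. Then
\[
F(\theta)=\det(-\theta)^{-s}.
\]
Regard $\theta$ as a vector field. By homogeneity, $K_\theta=-(s+1)\operatorname{Id}$. The linear involution that fixes $\theta$ and negates its orthogonal complement for the quadratic form $\det$ preserves $F$. Hence this complement is $E=\theta^\perp$, and $D^3F$ vanishes on $E\times E\times E$. So \eqref{eq:lorentz} holds with $\xi=-(s+1)\theta/|\theta|^2$. Since $\nabla_X\theta=X+K_X\theta=-sX$, we have $\big|\grad|\theta|\big|=s$, and therefore
\[
\alpha_*=\frac s{s+1}.
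\]
This takes every value in $[\frac13,1)$. Taking the product with a Gaussian location family adds a summand $J_0$ on which $K=0$. This gives the same values of $\alpha_*$ in every dimension $d\ge3$.
\end{example}

\end{document}
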